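\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\PP{\mathbf{P}}
\def\cM{\mathcal{M}}
\def\cL{\mathcal{L}}
\def\cV{\mathcal{V}}
\def\mm{\overline{\mathcal{M}}}
\def\hh{\overline{\mathcal{H}}}
\def\tr{\overline{\mathfrak{TR}}}

\begin{document}

\title{Pencils with two triple points and a correspondence on the general curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Farkas' formula for the class of the divisor
$\tr_d\subset\mm_{2d-3}$ of curves covering $\PP^1$ in degree $d$ with two
triple points. The divisor cuts out a correspondence on a general curve of
genus $2d-4$, and the numerical invariants of this correspondence follow from
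four intersection numbers on the surface of pencils of that curve.
\end{abstract}

\maketitle

\section{Introduction}

Imposing unexpected ramification on a pencil is one of the oldest ways of
producing divisors on $\mm_g$. The classes of such divisors were found by
Harris and Mumford \cite{HM} when no ramification point is distinguished, and
by Harris \cite{H} and Diaz \cite{Di} when there is one. Farkas \cite{Fa}
treated the first case with two moving points. Later, van der Geer and
Kouvidakis \cite{GK} dealt with two simple ramification points in a common
fibre. This paper gives a simpler proof of the main result of \cite{Fa}.

We work over $\mathbb C$ and take all classes on the moduli stack. For $d\geq 3$
and $g=2d-3$, let $\mathfrak{TR}_d\subset\cM_g$ consist of the curves admitting
a map of degree $d$ to $\PP^1$ with ramification index at least $3$ at two
distinct points.

\begin{theorem}[Farkas]\label{main}
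The closure $\tr_d\subset\mm_g$ has pure codimension $1$. With its reduced
structure, it has class
$$\tr_d\equiv 2\,\frac{(2d-6)!}{d!\,(d-3)!}
\Bigl(a\lambda-\sum_{i=0}^{d-2}b_i\delta_i\Bigr),$$
where
\begin{align*}
a&=24(36d^4-36d^3-640d^2+1885d-1475),\\
b_0&=144d^4-528d^3-298d^2+3049d-2940,\\
b_i&=12\,i(2d-3-i)(36d^3-156d^2+180d-5)\qquad(1\leq i\leq d-2).
\end{align*}
\end{theorem}

(In the arXiv version of \cite{Fa}, the term $1885d$ is misprinted as $1885$.)

The proof in \cite{Fa}, the only one known to us, restricts $\tr_d$ to
$\mm_{2,1}$, where it breaks into four divisors. Their multiplicities and
classes are found from the formulas of Harris and Diaz, the special cases
$d=3,4$, and a series of enumerative problems, each solved by its own
degeneration. We replace all of this by one restriction. Let $C$ be a general
curve of genus $g-1$ and let
$$\xi:C\times C\longrightarrow\mm_g,\qquad \xi(p,q)=[C/p\sim q].$$
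On the diagonal $\Delta$, the map $\xi$ attaches a nodal cubic to $C$.

For $k_1,k_2\geq1$ with $k_1+k_2\leq4$, consider the triples $(l,p,q)$ where
$p\neq q$ and $l$ is a base point free $\mathfrak g^1_d$ on $C$ having a fibre
that contains $k_1p+k_2q$, as well as $4-k_1-k_2$ triple points outside that
fibre. They form a curve, possibly empty, and we write $\Gamma_{k_1k_2}$ for the
push-forward of its closure to $C\times C$. In the same way, the triples with
$l\in G^1_{d-1}(C)$ and $p+q$ in a fibre define a divisor $\Gamma'$.

\begin{theorem}\label{corr}
As divisors on $C\times C$,
$$\xi^*(\tr_d)=\Gamma_{11}+3(\Gamma_{21}+\Gamma_{12})
+2(\Gamma_{31}+\Gamma_{13})+4\Gamma_{22}+2\Gamma'.$$
\end{theorem}

Intersecting with a fibre and with $\Delta$ gives both $b_0$ and $b_1$. We
compute these intersections by Chern classes, for all $d$ at once and without
degenerating $C$. Two linear relations coming from elliptic tails then give the
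other coefficients. Neither $\mm_{2,1}$, nor limit linear series, nor the class
of any other Hurwitz divisor is needed.

No result of \cite{Fa} is assumed, but we owe several things to it. The two
linear relations (Propositions \ref{flag} and \ref{fermat}) are due to Farkas,
the first being modelled on \cite{EH}; we prove them by counting branch points.
The seven kinds of covering in Theorem \ref{corr}, and their weights, appear in
\cite[\S4]{Fa} for the test curve $C\times\{q\}$. Imposing ramification one
point at a time, on a residual ramification divisor, is a technique used on
elliptic curves by Harris \cite{H} and Lian \cite{L}. For simple coverings,
a description of the boundary like that of Lemma \ref{boundary} is in
\cite{GK}, where trace curves in $C\times C$ also appear. Finally, to identify
the Hurwitz cycle with the reduced divisor one must know that the pencil is
generically unique. This is left implicit in \cite{Fa}, and we prove it by
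adapting an idea of Arbarello and Cornalba \cite{AC1}.

Throughout the paper we put
$$n=d-2,\qquad u=\frac{(2n)!}{(n+2)!\,(n-1)!},\qquad\text{so that } g=2n+1.$$

\section{The Hurwitz space and its boundary}

We use Riemann's existence theorem in the following form. The deformation space
of a covering of $\PP^1$, with the target fixed, is the product over the
ramification points of the spaces of polynomials
\begin{equation}\label{unfold}
z^e+a_{e-2}z^{e-2}+\cdots+a_0,
\end{equation}
where $e$ is the ramification index. Hence every covering in the definition of
$\mathfrak{TR}_d$ is a limit of coverings with exactly two triple points and
$3g-3$ simple ramification points, all in different fibres. The latter form a
smooth variety $H$, on which the $3g-1$ branch points are local coordinates. It
is not empty: take as monodromy $(123)$, $(132)$ and $3d-6$ pairs of equal
transpositions generating $\mathfrak S_d$.

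\begin{proposition}\label{unique}
Each component of $H$ dominates a divisor in $\cM_g$, and a general curve of
that divisor carries only one pencil coming from $H$.
\end{proposition}

\begin{proof}
Suppose not. Since $\dim H/PGL_2=3g-4$, there are then components $H_1,H_2$ of
$H$, possibly equal, dominating the same $Z\subsetneq\cM_g$, such that a general
curve $Y$ of $Z$ has maps $f_i\in H_i$ defining different pencils. Shrink $Z$
so that it is smooth and both $H_i\to Z$ are submersions. The triples
$(Y,f_1,f_2)$ with different pencils form a manifold
$U\subset H_1\times_ZH_2$ of dimension at least $(3g-1)+3$.

The map $(f_1,f_2):Y\to\PP^1\times\PP^1$ is birational onto its image, because
neither $f_i$ is a composite of two maps of degree greater than $1$. Indeed,
over a branch point of the outer map, such a composite has either two
ramification points or one of index at least $4$.

Choose a non-zero quadratic differential on $Y$ conormal to $Z$. Moving one
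simple branch point gives the Schiffer variation at the ramification point,
which pairs with quadratic differentials by evaluation. So the $4g-4$ zeros of
our differential include the $3g-3$ simple ramification points of each $f_i$.
Thus $f_1$ and $f_2$ have at least $2g-2$ ramification points in common.

A tangent vector $v$ to $U$ has a normal velocity
$$v(f_1)\,df_2-v(f_2)\,df_1\in
H^0(Y,K_Y\otimes f_1^*T_{\PP^1}\otimes f_2^*T_{\PP^1}),$$
which does not depend on how $v$ is locally lifted to the universal curve. It
vanishes at the common ramification points. Subtracting $2g-2$ of them leaves a
line bundle of degree $4d=2g+6$, which has $g+7<3g+2$ sections. Hence some open
subset of $U$ carries a nowhere vanishing vector field with normal velocity
zero. Along its integral curves the image of $(f_1,f_2)$ is constant. So is the
normalization $(Y,f_1,f_2)$ of that image, which is absurd.
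\end{proof}

Let $\hh$ be the stack of Harris--Mumford admissible coverings of this type,
with the two triple and the $3g-3$ simple branch points ordered. It is proper,
and the coverings with smooth source are dense in it. Let $\sigma:\hh\to\mm_g$
send a covering to the stable model of its source. By Proposition \ref{unique},
$\tr_d$ is a divisor and
\begin{equation}\label{push}
\sigma_*[\hh]=2\,(3g-3)!\;[\tr_d].
\end{equation}
A general point of a boundary divisor of $\hh$ is a covering
$f:X\to P_1\cup P_2$ of two lines glued at $\infty$. If $f$ has indices
$k_1,\ldots,k_r$ at the nodes of $X$, its deformation ring is
\begin{equation}\label{ring}
\mathbb C[[z_1,\ldots,z_{3g-5},t_1,\ldots,t_r]]\big/
(t_1^{k_1}=\cdots=t_r^{k_r}),
\end{equation}
where $t_i$ smooths the $i$-th node \cite[pp.~61--62]{HM}.

\begin{lemma}\label{boundary}
Let $f:X\to P_1\cup P_2$ be general in a boundary divisor $D$ such that
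$\sigma(D)$ has dimension $3g-5$ and consists of singular curves. Then exactly
one component $X_j$ over each $P_j$ has degree greater than $1$, and all other
components of $X$ are rational tails of degree $1$. If the pointed curve
$(X_1,X_1\cap X_2)$ depends on $3g-5$ moduli, then $P_2$ carries exactly two
marked points.
\end{lemma}

\begin{proof}
A component has degree greater than $1$ exactly when it is ramified over some
marked point. Suppose two such components lie over $P_j$. Adding a small
constant to $f$ on one of them leaves $X$ unchanged, and translates some but not
all of the marked points of $P_j$. As $\sigma|_D$ is generically finite, the
moduli of the target cannot change, so $P_j$ has only two marked points. Each of
the two components is then branched over just one point besides $\infty$, so it
is rational and contains a single node. Thus all components over $P_j$ are
rational tails and the stable model of $X$ is smooth, contrary to assumption.

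If $P_1$ carries $b$ marked points, then $(X_1,X_1\cap X_2)$ depends on at most
$b-2$ moduli. The last hypothesis therefore gives $b\geq3g-3$, which leaves two
marked points for $P_2$.
\end{proof}

\section{Pencils on a general curve of genus $2d-4$}

From now on $C$ is a general curve of genus $2n$. We use its generality through
two facts.

\begin{lemma}\label{general}
\emph{(a)} The base point free pencils of given degree on $C$ with $6n+j$
distinct branch points form a family of dimension at most $j$, empty if $j<0$.

\emph{(b)} Consider base point free pencils $l$ on $C$ together with distinct
moving points $p_i$. Conditions of the form $l(-k_ip_i)\neq\emptyset$ or
$l(-k_ip_i-k_jp_j)\neq\emptyset$, with no point used twice, define a smooth
scheme.
\end{lemma}

\begin{proof}
The Hurwitz spaces in (a) have dimension $6n+j-3=\dim\cM_{2n}+j$. For (b), let
the curve vary as well. If $f$ is the polynomial \eqref{unfold} and $p$ is a
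point near $0$, then $f(p),f'(p),\ldots,f^{(e-1)}(p)$ are local coordinates on
the space of pairs $(f,p)$. Our conditions are linear in such coordinates, so
the total space is smooth. Hence so is its general fibre over $\cM_{2n}$.
\end{proof}

A map of degree $d$ from $C$ to $\PP^1$ has total ramification $6n+2$. The lemma
therefore shows that $C$ has no $\mathfrak g^1_{d-2}$, that $G^1_{d-1}(C)$ is
finite and reduced, and that each $\mathfrak g^1_{d-1}$ has $6n$ simple
ramification points in different fibres. It also shows that $S=G^1_d(C)$ has the
expected dimension $2$.

Let $\cL$ be the Poincar\'e bundle on $S\times C$, normalized to be trivial on
one slice $S\times\{q\}$, and let $\cV$ be the tautological rank $2$ bundle of
sections on $S$. Write $\ell=c_1(\cL)$ and $c(\cV)^{-1}=1+h+s$, so that
$h^2=s+c_2(\cV)$. Let $\theta$ be the theta class, $\eta$ the class of a point
of $C$, and $K=(4n-2)\eta$. Then \cite[VIII.2]{ACGH}
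$$\eta^2=\ell\eta=0,\qquad \ell^2=-2\eta\theta.$$
By the Kempf--Laksov formula (\cite{KL}; see \cite[Ch.~14]{Fu} and
\cite[Ch.~VII]{ACGH}), the Schur class of $\cV^\vee$ indexed by $i\geq j\geq0$
pushes forward from $S$ to the class
$$w_{n-1+i}\,w_{n-1+j}-w_{n+i}\,w_{n-2+j}
=\frac{(i-j+1)\,\theta^{2n-2+i+j}}{(n+i)!\,(n-1+j)!}$$
on $\mathrm{Pic}^d(C)$, where $\sum w_k=e^\theta$. Since $\theta^{2n}=(2n)!$, we
obtain on $S$
\begin{equation}\label{four}
\theta^2=(n+1)(n+2)u,\quad h\theta=2(n+2)u,\quad s=3u,\quad
c_2(\cV)=\frac{n+2}{n}\,u.
\end{equation}
The zero scheme of $\cV\to\cL|_q$ is $G^1_{d-1}(C)$, which thus has $(n+2)u/n$
points.

\subsection{The curve of pencils with one triple point}

Let $T\subset S\times C$ be the scheme of pairs $(l,x)$ at which
$\cV\to\cL|_{3x}$ is not injective. Where $l$ is base point free, $T$ is a
smooth curve by Lemma \ref{general}. At the other points of $T$ we have
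$l=l'+x$, with $x$ a ramification point of some $l'\in G^1_{d-1}(C)$. We call
these points \emph{special}. Their number is
$$B=6(n+2)u.$$

Let $\Sigma\subset T\times C$ be the graph of $x$, with local equation $z$. At a
special point $l$ has vanishing orders $(1,3)$ at $x$. Nearby, the kernel of
$\cV\to\cL|_{3x}$ is a line bundle on $T$, so we can trivialize $\cL$ and choose
a frame of $\cV$ of the form
\begin{equation}\label{frame}
v_0=\epsilon+z\cdot(\text{unit}),\qquad v_1=z^3,
\end{equation}
with $\epsilon$ a function on $T$. The scheme $\{\epsilon=0\}$ is the
ramification scheme of the pencils in $G^1_{d-1}(C)$, which is reduced. So $T$
is smooth here too, with coordinate $\epsilon$.

The Chern roots of $\cL|_{3x}$ are $\ell,\ell+K,\ell+2K$, and Porteous' formula
gives $[T]=s+3h(\ell+K)-6\eta\theta$. By \eqref{four}, our classes have the
following degrees on $T$:
$$\eta_T=3u,\quad \ell_T=-9(n+2)u,\quad h_T=(48n+6)u,\quad
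\theta_T=6(4n-1)(n+2)u.$$
In particular, \emph{exactly $3u$ pencils have a triple point at a given general
point of $C$}. By Lemma \ref{general}(a), all but finitely many pencils of $T$
have $6n+1$ distinct branch points.

On the surface $T\times C$, let $\ell,\eta,K$ now refer to the second factor.
The Wronskian of $\cV$ is a section of $\cL^2\otimes K_C\otimes\det\cV^\vee$
vanishing doubly on $\Sigma$. Removing $2\Sigma$ leaves a reduced curve
$$R\equiv2\ell+K+h-2\Sigma,$$
finite of degree $6n$ over $T$. From $\ell^2=-2\theta_T$ and
$\Sigma^2=-(4n-2)\eta_T$ we get
\begin{equation}\label{R}
\begin{aligned}
R\cdot\eta&=h_T-2\eta_T=48n\,u,\\
R\cdot h&=6n\,h_T=36n(8n+1)u,\\
R\cdot\ell&=-4\theta_T+(n+2)h_T-2\ell_T=-48(n-1)(n+2)u,\\
R\cdot\Sigma&=2\ell_T+h_T+3(4n-2)\eta_T=(66n-48)u.
\end{aligned}
\end{equation}

\begin{proposition}\label{N}
The curve $C$ carries $N=48(6n^2-4n+3)u$ base point free pencils of degree $d$
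with two triple points.
\end{proposition}

\begin{proof}
The $1$-jet along $C$ of the equation of $R$ vanishes at $(l,x,y)$ exactly when
$y$ is a multiple point of the fibre of $R$ over $(l,x)$. Over a special point
this fibre is the ramification divisor of $l'$, which is reduced. So $l$ is base
point free. If $y=x$, then $x$ has index at least $5$ and $l$ has fewer than
$6n$ branch points, which is impossible. Hence $y$ is a second triple point.
These zeros are reduced by Lemma \ref{general}(b), and no pencil has three
triple points by Lemma \ref{general}(a). Therefore
$2N=R\cdot(R+K)=(576n^2-384n+288)u$.
\end{proof}

\subsection{The seven correspondences}

Let $F=C\times\{q\}\subset C\times C$.

\begin{proposition}\label{table}
The intersection numbers with $F$ and $\Delta$ are as follows:
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
 & F & \Delta\\ \hline
\Gamma_{11} & (n+1)N & (6n+2)N\\
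\Gamma' & (n+2)u & 6(n+2)u\\
\Gamma_{21} & (240n^2-114n+84)u & (576n^2-258n+180)u\\
\Gamma_{12} & 48n^2u & (576n^2-258n+180)u\\
\Gamma_{k,4-k} & k(4k-1)(n-1)u & 60(n-1)u
\end{array}$$
\end{proposition}

\begin{proof}
The trace curve $(f\times f)^*\Delta_{\PP^1}-\Delta$ of a map $f:C\to\PP^1$ has
degree $\deg f-1$ on $F$ and degree $2\deg f+4n-2$ on $\Delta$. This gives the
first two rows.

On $R\times C$, with points $(l,x,p,q)$, the determinant
$v_0(p)v_1(q)-v_1(p)v_0(q)$ of $\cV\to\cL|_p\oplus\cL|_q$ vanishes doubly along
$p=q$. The residual divisor has class $\ell_p+\ell_q+h-2\Delta$. Its components
that are finite over $R$ are reduced, and they form the curve defining
$\Gamma_{21}$. Its other components are the fibres over points of $R$ where $p$
is a base point of $l$, that is, where $(l,x)$ is special and $p=x$. At such a
point, \eqref{frame} shows that $R$ has equation $3v_0-zv_0'=0$. So $z$ is a
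coordinate on $R$ and $v_0(p)=zv_0'/3$ has a simple zero. Each of these $B$
fibres therefore has multiplicity one. Fixing $q$, setting $p=q$, and fixing
$p$ give in turn
\begin{gather*}
\Gamma_{21}\cdot F=R\cdot(\ell+h-2\eta)-B,\qquad
\Gamma_{21}\cdot\Delta=R\cdot(2\ell+h+2K)-B,\\
\Gamma_{12}\cdot F=(d-2)\,R\cdot\eta.
\end{gather*}
The next two rows now follow from \eqref{R} and symmetry.

For the last row, consider the locus in $S\times C\times C$ where
$\cV\to\cL|_{kp+(4-k)q}$ is not injective. If $l=l'+b$ has a base point $b$,
then $b\in\{p,q\}$ and $2p+q$ or $p+2q$ lies in a fibre of $l'$; this happens
finitely often. If $l$ is base point free, it has at most $6n+1$ branch points,
and at most $6n$ when $p=q$. By Lemma \ref{general}, the locus is thus a
generically reduced curve, or empty, and its push-forward is $\Gamma_{k,4-k}$.
Porteous' formula applies. When $q$ is fixed, the Chern roots of the target
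bundle are $\ell+jK-(4-k)\eta$ for $0\leq j<k$, together with zeros. Its third
Chern class vanishes, so the degree we want is
\begin{align*}
s\,c_1+h\,c_2&=3k\bigl(n-1+2n(k-1)\bigr)u-2k(k-1)(n+2)u\\
&=k(4k-1)(n-1)u.
\end{align*}
Along $p=q$ the target bundle is $\cL|_{4p}$, and the same calculation applies
with $k=4$.
\end{proof}

\section{The coefficients of $\tr_d$}

The classes $\lambda,\delta_0,\ldots,\delta_n$ are a basis of
$\mathrm{Pic}(\mm_g)$ by \cite{AC2}, so we may write
$$\tr_d\equiv\alpha\lambda-\beta_0\delta_0-\cdots-\beta_n\delta_n.$$

\subsection{Elliptic tails}

\begin{proposition}\label{flag}
For $1\leq i\leq n$ we have $\beta_i=\dfrac{i(g-i)}{g-1}\,\beta_1$.
\end{proposition}

\begin{proof}
Fix an elliptic curve $E$ all of whose maps of degree at most $d$ onto $\PP^1$
have at least four branch points. This excludes only finitely many curves. We
claim that $\tr_d$ contains no curve formed by a rational tree and $g$ tails
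isomorphic to $E$.

Suppose $f:X\to P$ in $\hh$ had such a stable model. On each copy of $E$, the
map $f$ has at least three ramification points besides the point of attachment.
If one of them is a node of $X$, a rational tree hangs from it. The first
component of that tree is ramified at the node, hence also at some other point.
Continuing away from $E$, we reach a ramification point that is smooth on $X$.
In this way we find $3g$ distinct smooth ramification points, whereas there are
only $3g-1$. This proves the claim.

Put $\phi(0)=0$ and $\phi(i)=\phi(g-i)=\beta_i$ for $1\leq i\leq n$. For
$1\leq i\leq g-3$, attach to a varying curve of $\mm_{0,4}$ four fixed trees
containing $1,1,i$ and $g-i-2$ copies of $E$. This family misses $\tr_d$, so
$$\phi(i+2)-2\phi(i+1)+\phi(i)=\phi(2)-2\phi(1).$$
Thus $\phi$ is a polynomial of degree at most $2$ on $\{0,\ldots,g-1\}$. As
$\phi(0)=0$ and $\phi(1)=\phi(g-1)$, it is a multiple of $i(g-i)$.
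\end{proof}

\begin{proposition}\label{fermat}
For general $q\in C$, the only curve $C\cup_qE$ with $E\in\mm_{1,1}$ that lies
in $\tr_d$ is the one where $E$ is the Fermat cubic. Moreover,
$\alpha-12\beta_0+\beta_1=12u$.
\end{proposition}

\begin{proof}
We intersect \eqref{push} with $\mm_{1,1}\times\cM_{g-1,1}$, which is locally
defined by the smoothing parameter of the node $q$. Since $(C,q)$ is general,
only the boundary divisors of $\hh$ dominating $\cM_{g-1,1}$ matter. This space
has dimension $3g-5$, so Lemma \ref{boundary} applies. It shows that $X_1=C$,
that $X_2=E$ is smooth, and that $E\to P_2$ has just two ramification points not
over $\infty$. Call their indices $e_x\geq e_y$; both are $2$ or $3$.

If $E\to P_2$ has degree $e$, the Riemann--Hurwitz formula gives
$2e\leq(e-1)+(e_x-1)+(e_y-1)$. Hence $e_x\leq e\leq e_x+e_y-3$. This forces
$e=e_x=e_y=3$, with total ramification over $\infty$. So $E\to P_2$ is the
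cyclic covering $w^3=z(z-1)$, and $C\to P_1$ is one of the $3u$ pencils of
degree $d$ with a triple point at $q$.

Conversely, each such pencil yields $(3g-3)!$ points of $\hh$, by ordering its
simple branch points. Each point has automorphism group $\mathbb Z/3$. It has
multiplicity one, since by \eqref{ring} the smoothing parameter of $q$ is a
coordinate on $\hh$. By \eqref{push}, the degree of $\tr_d$ on
$\mm_{1,1}\times\{(C,q)\}$ is $3u\cdot\frac13\cdot\frac12=u/2$. The degrees of
$\lambda,\delta_0,\delta_1$ are $\frac1{24},\frac12,-\frac1{24}$, and those of
the other $\delta_i$ are zero.
\end{proof}

\subsection{The restriction to $C\times C$}

\begin{proof}[Proof of Theorem \ref{corr}]
By Proposition \ref{fermat}, $\xi(\Delta)$ is not contained in $\tr_d$, so we
may work where $p\neq q$. The gluing map $\cM_{g-1,2}\to\Delta_0$ is \'etale.
By \eqref{push} and the projection formula, we must find the divisor cut on
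$\hh$ by $\Delta_0$, push it forward, and restrict it to the general fibre of
$\cM_{g-1,2}\to\cM_{g-1}$.

Only components not contracted by $\sigma$ contribute. For these, Lemma
\ref{boundary} shows that $X_1=C$, that $X_2$ is a rational curve meeting $C$ at
$p$ and $q$, and that $X_2$ has just two ramification points $x,y$ not over
$\infty$. Let $e_x\geq e_y$ be their indices. The function $f|_{X_2}$ has poles
of some orders $k_1,k_2$ at $p,q$, and $m$ further simple poles, where tails are
attached. Then $\deg f|_C=d-m$, and the Riemann--Hurwitz formula on $X_2$ reads
$$k_1+k_2+2m=e_x+e_y-2.$$
The seven solutions are listed in the table below. In each case $(f|_C,p,q)$
lies on the curve defining the correspondence in the first column.

Conversely, take a general triple $(l,p,q)$ on a component of one of these
curves. By Lemma \ref{general}(a), the fibre through $p$ is $k_1p+k_2q$ plus
distinct further points, and $l$ has $6n=3g-3$ other branch points, with one
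ramification point over each. So every choice of $X_2\to P_2$ completes the
triple to an admissible covering, after adding tails of degree $1$.

Let $\nu$ be the number of choices of $X_2\to P_2$, with $p,q,x,y$ labelled. If
$m=0$, put $p=0$ and $q=\infty$. Up to a scalar,
$$df=(z-x)^{e_x-1}(z-y)^{e_y-1}z^{-k_1-1}\,dz,$$
and $\nu$ counts the ratios $x:y$ for which the residue at $0$ vanishes. (We
have $f(x)\neq f(y)$ automatically, because $e_x+e_y>\deg f|_{X_2}$.) If $m=1$,
then in suitable coordinates $f=z^3$, $x=0$, $y=\infty$, $p=1$, and $q$ is a
primitive cube root of unity.
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c}
 & (e_x,e_y) & (k_1,k_2,m) & \text{condition} & \nu & \text{weight}\\ \hline
\Gamma_{11} & (2,2) & (1,1,0) & x+y=0 & 1 & 1\\
\Gamma_{21} & (3,2) & (2,1,0) & 2x+y=0 & 1 & 3\\
\Gamma_{12} & (3,2) & (1,2,0) & x+2y=0 & 1 & 3\\
\Gamma_{31} & (3,3) & (3,1,0) & x+y=0 & 1 & 2\\
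\Gamma_{13} & (3,3) & (1,3,0) & x+y=0 & 1 & 2\\
\Gamma_{22} & (3,3) & (2,2,0) & x^2+4xy+y^2=0 & 2 & 4\\
\Gamma' & (3,3) & (1,1,1) & q^2+q+1=0 & 2 & 2
\end{array}$$

It remains to justify the weights. Contracting $X_2$ produces a node with
smoothing parameter $t_1t_2$, where $t_1,t_2$ smooth $p,q$. All other nodes of
$X$ have index $1$. By \eqref{ring}, the multiplicity of $\sigma^*\Delta_0$ is
therefore
$$\dim\ \mathbb C[[t_1,t_2]]/(t_1^{k_1}-t_2^{k_2},\,t_1t_2)=k_1+k_2.$$
An automorphism that is trivial on $C$ and preserves the ordering fixes
$p,q,x,y$, so it is trivial. The $2(3g-3)!$ orderings of the branch points
cancel the factor in \eqref{push}. When $e_x=e_y$, each ordered covering has
been counted twice, since the labels $x$ and $y$ can be exchanged. The weight is
thus $(k_1+k_2)\nu$ if $e_x\neq e_y$, and half of this otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
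The first assertion follows from Proposition \ref{unique}. The cotangent classes
at $p$ and $q$ restrict to $K_1+\Delta$ and $K_2+\Delta$ on $C\times C$, where
$K_i$ is the canonical class of the $i$-th factor. Hence
$$\xi^*\delta_0=-K_1-K_2-2\Delta,\qquad \xi^*\delta_1=\Delta,$$
while $\lambda$ and the other $\delta_i$ pull back to zero. Theorem \ref{corr}
and Propositions \ref{N} and \ref{table} now give
\begin{align*}
(4n-2)\beta_1=\xi^*(\tr_d)\cdot\Delta&=48(36n^3+60n^2-12n+19)u,\\
4n\beta_0-\beta_1=\xi^*(\tr_d)\cdot F&=4(72n^3+240n^2-65n+68)u.
\end{align*}
Put $c=2\frac{(2d-6)!}{d!\,(d-3)!}$, so that $u=n(2n-1)c$. Solving these
equations and using Propositions \ref{flag} and \ref{fermat}, we find
\begin{align*}
\beta_i&=12\,i(g-i)(36n^3+60n^2-12n+19)\,c\qquad(i\geq1),\\
\beta_0&=(144n^4+624n^3-10n^2+129n+46)\,c,\\
\alpha&=24(36n^4+252n^3+8n^2+45n+23)\,c.
\end{align*}
Substituting $n=d-2$ gives the stated formula.
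\end{proof}

\begin{remark}
The numbers $N$ and $\Gamma_{21}\cdot F$ agree with the invariants $N(d)$ and
$N_2(d)$ of \cite{Fa}, which are obtained there by degeneration. For $d=3$ they
equal $80$ and $70$. The two equations above then read $2\beta_1=1648$ and
$4\beta_0-\beta_1=420$, and we recover
$\tr_3\equiv2912\lambda-311\delta_0-824\delta_1$.
\end{remark}

\end{document}
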